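\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bnu}{\bar\nu}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\numberwithin{equation}{section}
\newenvironment{Dem}{\par\smallskip\noindent{\sc Proof --} }{\hfill$\rhd$\par\medskip}

\title{Finite-dimensional scaling for Smoluchowski equation}
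\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behaviour of Smoluchowski's coagulation equation for homogeneous kernels that need not be solvable, nor close to a solvable kernel. For a class of kernels containing the Brownian, free molecular and shear kernels, we show that the rescaled solutions approach a compact set of finite box dimension. Finitely many moments separate the points of this set. At large times these moments determine the whole mass distribution, and they obey a closed system of ordinary differential equations up to a vanishing error. The proof rests on a sensitivity estimate that is uniform in time.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{a) Smoluchowski equation.} Soot particles, droplets and colloidal flocs grow by merging in pairs. In a well stirred medium, the state at time $t$ is a measure $\mu_t$ on $\RR_+^*=(0,\infty)$ which gives the concentration of particles of each mass. Writing $(f,\mu)=\int f\,d\mu$, Smoluchowski's model reads
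\begin{equation}\label{Smo}
\frac{d}{dt}(f,\mu_t)=\frac12\iint\bigl\{f(x+y)-f(x)-f(y)\bigr\}K(x,y)\,\mu_t(dx)\mu_t(dy).
\end{equation}
The physics lies in the symmetric kernel $K$. Brownian motion, free molecular flight and shear flow lead respectively to
\begin{equation}\label{Classical}
\bigl(x^{\frac13}+y^{\frac13}\bigr)\bigl(x^{-\frac13}+y^{-\frac13}\bigr),\quad
\bigl(x^{\frac13}+y^{\frac13}\bigr)^2\bigl(x^{-1}+y^{-1}\bigr)^{\frac12},\quad
\bigl(x^{\frac13}+y^{\frac13}\bigr)^3.
\end{equation}
In applications $K=K^\la$ contains parameters which have to be fitted to measurements. Bailleul \cite{Bai} gave a basis to the fitting procedures by showing that $\mu_t$ is a $\mcC^1$ function of $\la$ on a bounded time interval.

\medskip

\noindent\textbf{b) Dynamical scaling.} Measurements are often made after many generations of mergers, where estimates on a bounded time interval are of little help. Practice then relies on two beliefs. The first is the \emph{scaling hypothesis} \cite{vDE}: for a homogeneous kernel, the solution forgets its initial condition and converges, after a change of the unit of mass, to a fixed profile. The second is that a few moments are enough to describe the solution; it underlies the moment methods of aerosol engineering \cite{Fre,McG}. As far as we know, published proofs of the scaling hypothesis cover only the solvable kernels \cite{MP1} and small bounded perturbations of the constant kernel \cite{CT}.

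We prove here, with no smallness assumption and no algebraic structure on the kernel, that \emph{the solution forgets all but finitely many parameters}. The rescaled solutions approach a compact set of finite dimension. There are finitely many moments, the same for all initial conditions and all values of $\la$, from which the rescaled solution can be reconstructed with an error tending to $0$. The evolution equations of these moments close in the same asymptotic sense. The result applies to the three kernels \eqref{Classical}. We do not prove that the limit set is a single point.

\medskip

\noindent\textbf{c) Strategy for studying the large time dynamics.} Measuring masses in a unit $e^\tau$ that grows with time turns $\mu_t$ into a measure $\nu_\tau$, and adds the term $(f-xf',\nu_\tau)$ to equation \eqref{Smo}. As in \cite{Bai}, we work with the linearized equation. In the simplest case, the difference $\rho$ of two rescaled solutions with half-sum $\bnu$ satisfies
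\[
\frac{d}{d\tau}(f,\rho)=(f-xf'+\Lambda f,\rho),\qquad
\Lambda f(x)=\int\bigl\{f(x+y)-f(x)-f(y)\bigr\}K(x,y)\,\bnu(dy).
\]

\textbf{(i)} The rescaling expands the total variation of $\rho$, but it contracts the second derivatives of test functions. Indeed, with $w=f''$,
\[
(f-xf'+\Lambda f)''=-w-xw'+\int\bigl\{w(x+y)-w(x)\bigr\}K(x,y)\,\bnu(dy)+\cdots,
\]
where the dots are terms containing a derivative of $K$. The terms displayed are a Markov generator minus the identity. The others form an integral operator in $w$. If that operator can be replaced by one of finite rank, then $\rho$ decays exponentially, up to finitely many observables.

\smallskip

\textbf{(ii)} The obstacles to this replacement are at $x=0$ and $x=\infty$, and we remove them by a choice of weight. This requires a bound on the number of small particles. When $K(x,1)$ has a positive limit as $x\to0$, the natural estimate is exactly critical. We improve it by an ergodic argument.

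\medskip

\noindent\textbf{d) Organisation of the article.} Section \ref{SectionEternal} gives the hypotheses and shows that the large time limits are eternal solutions of the rescaled equation. The main result, theorem \ref{MainThm}, is stated and proved in section \ref{SectionMain}; its core is the sensitivity estimate of theorem \ref{ThmSens}. Section \ref{SectionComments} discusses earlier work and contains the ergodic argument. Two general lemmas on dimension are proved in the appendix.

\medskip

\noindent\textbf{Notations.}

$\bullet$ We write $\{f\}(x,y)=f(x+y)-f(x)-f(y)$ and $M_p(\mu)=(x^p,\mu)$.

$\bullet$ $\mcP$ is the set of non-negative measures on $\RR_+^*$ with $M_1=1$. It carries the distance
\[
\dist(\mu,\nu)=\sup\bigl\{(x\varphi,\mu-\nu)\,;\ |\varphi|\leq1,\ \mathrm{Lip}(\varphi)\leq1\bigr\},
\]
which metrizes the weak convergence of the probabilities $x\,\mu(dx)$ on $\RR_+^*$.

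$\bullet$ The \emph{box dimension} of a metric space is $\limsup_{r\to0}\log N(r)/\log(1/r)$, where $N(r)$ is the least number of sets of diameter at most $r$ that cover it.

$\bullet$ The positive constants $c,C$ may change from line to line. Unless otherwise stated, they depend neither on the solution nor on $\la$. Differential equations and inequalities are meant in integrated form.

\section{Eternal solutions}\label{SectionEternal}

\subsection{Kernels, solutions and self-similar variables}

Let $\mcU$ be a compact subset of $\RR^k$, possibly a single point. For $\la\in\mcU$, let $K^\la$ be a symmetric kernel, homogeneous of degree $\ga=\al+\beta$, such that $\partial_x^jK^\la(x,y)$ is continuous in $(\la,x,y)$ for $j=0,1,2$. Set $K_0(x,y)=(x\wedge y)^\al(x\vee y)^\beta$. We assume that, for $j=0,1,2$,
\begin{equation}\label{H1}
K^\la\geq cK_0,\qquad |x^j\partial_x^jK^\la|\leq CK_0,\qquad |K^\la-K^{\la'}|\leq C|\la-\la'|K_0.
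\end{equation}
If $\al=0$, we also assume that there are numbers $\kappa=\kappa^\la$ and $\delta\in(0,1)$ with
\begin{equation}\label{H2}
\bigl|x^j\partial_x^j\bigl(K^\la(x,1)-\kappa^\la\bigr)\bigr|\leq Cx^\delta\qquad(x\leq1,\ j=0,1,2).
\end{equation}
Then $\kappa^\la$ is positive and continuous in $\la$. Throughout the article we are in one of the following cases.
\begin{itemize}
\item[\textbf{(A)}] $\al<0$ and $\beta<1$.
\item[\textbf{(B)}] $\al=0$ and $\beta<1$.
\item[\textbf{(C)}] $\al=0$, $\beta=1$ and $K^\la(x,y)\geq\kappa^\la(x+y)$.
\end{itemize}
In the terminology of \cite{vDE}, case (A) belongs to class III and the other two to class II. The first two kernels in \eqref{Classical} are in case (A), and the shear kernel is in case (C). Case (B) contains $x^\ga+y^\ga$ for $0<\ga<1$. It also contains every symmetric kernel $(x+y)^\ga G\bigl(\frac{x}{x+y}\bigr)$ with $\ga<1$ and $G$ positive and $\mcC^2$ on $[0,1]$.

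A \emph{solution} is a continuous path in $\mcP$, defined on an open time interval, which satisfies \eqref{Smo} for all $f\in\mcC^1_c(\RR_+^*)$. We require $M_\ga(\mu_t)$ to be locally bounded in cases (A) and (B), and $M_3(\mu_t)$ to be locally bounded in case (C). Fixing $M_1=1$ is only a choice of units. Solutions on $(0,\infty)$ exist. Indeed, White \cite{Whi} proved that if $K(i,j)\leq C(i+j)$ on the integers, then the equation started from $\delta_1$ has a global mass-conserving solution with locally bounded third moment.

If $f$ is Lipschitz and $f(0+)=0$, then
\[
|\{f\}|K\leq C\,\mathrm{Lip}(f)\,(x\wedge y)^{1+\al}(x\vee y)^\beta.
\]
Both exponents lie in $[\ga,1]$, so \eqref{Smo} extends to such $f$ by dominated convergence. We shall use truncated powers, for which, uniformly in $A>0$,
\begin{align}
&0\leq\bigl\{x(x\wedge A)^{p-1}\bigr\}\leq C_p(x\wedge y)(x\vee y)^{p-1}&&(p>1),\label{TruncUp}\\
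&0\leq-\bigl\{x(x^{p-1}\wedge A)\bigr\}\leq-\{x^p\}\leq2(x\wedge y)^p&&(p<1).\label{TruncDown}
\end{align}
In case (C), letting $A\to\infty$ shows that \eqref{Smo} holds for $f=x^p$, $1<p\leq3$.

Take as unit of mass
\[
s(t)=\bigl((1-\ga)t\bigr)^{\frac1{1-\ga}}\ \text{ in cases (A), (B)},\qquad s(t)=M_2(\mu_t)\ \text{ in case (C)}.
\]
Put $\tau=\log s$ and $(f,\nu_\tau)=s\,\bigl(f(\cdot/s),\mu_t\bigr)$. Then $\nu_\tau\in\mcP$, we have $M_p(\nu_\tau)=s^{1-p}M_p(\mu_t)$, and \eqref{Smo} is equivalent to the autonomous equation
\begin{equation}\label{Resc}
\frac{d}{d\tau}(f,\nu_\tau)=(f-xf',\nu_\tau)+\frac a2\iint\{f\}K\,d\nu_\tau d\nu_\tau.
\end{equation}
Here $a=1$ in cases (A) and (B). In case (C),
\begin{equation}\label{DefA}
M_2(\nu_\tau)=1,\qquad\frac1a=\frac{d\tau}{dt}=\iint xyK\,d\nu_\tau d\nu_\tau\in[2\kappa,C].
\end{equation}

A rescaled solution is \emph{eternal} if it is defined for all $\tau\in\RR$ and $\sup_\tau M_3(\nu_\tau)<\infty$. Self-similar profiles with a finite third moment are the constant eternal solutions. Let $\mcE$ be the set of pairs $(\la,\nu_\cdot)$ where $\nu_\cdot$ is eternal for $K^\la$, with the topology of locally uniform convergence. Set
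\[
\mcA^\la=\bigl\{\nu_0\,;\ (\la,\nu_\cdot)\in\mcE\bigr\},\qquad\mcA=\bigcup_{\la\in\mcU}\mcA^\la.
\]

\subsection{Large and small masses}

We say that a solution on $(0,\infty)$ \emph{starts from dust} if $\int_{x>r}x\,\mu_t(dx)\to0$ as $t\to0$, for every $r>0$.

\begin{lem}\label{LemMoments}
In cases {\rm(A)} and {\rm(B)}, every solution on $(0,\infty)$ satisfies
\[
M_\ga(\nu_\tau)\leq C,\qquad\limsup_{\tau\to\infty}\int_{x>L}x\,\nu_\tau(dx)\leq CL^{\beta-1}\quad(L>0).
\]
If it starts from dust, then $M_p(\nu_\tau)\leq C_p$ for all $p\geq1$. In case {\rm(C)}, every solution satisfies $M_3(\nu_\tau)\leq C+e^{-(\tau-\sigma)/4}M_3(\nu_\sigma)$ for $\sigma\leq\tau$.
\end{lem}

\begin{Dem}
Consider cases (A) and (B). For $y\leq x$ we have $-\{x^\ga\}\geq y\bigl(y^{\ga-1}-(2y)^{\ga-1}\bigr)=cy^\ga$. Since $\al\leq0$, this gives $-\{x^\ga\}K\geq c(xy)^\ga$. By \eqref{TruncDown} and Fatou's lemma, $\frac{d}{dt}M_\ga(\mu_t)\leq-cM_\ga(\mu_t)^2$. So $M_\ga(\mu_t)\leq C/t$, and by interpolation
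\begin{equation}\label{Mq}
M_q(\mu_t)\leq Cs^{q-1}
\end{equation}
for $\ga\leq q\leq1$.

Let $p>1$ be such that \eqref{Mq} holds for $q=p-1+\beta$, and let $f=x(x\wedge A)^{p-1}$. Using \eqref{TruncUp} and $dt=s^{-\ga}ds$, we get
\begin{equation}\label{Step}
(f,\mu_t)\leq(f,\mu_{t_0})+C_p\int_{t_0}^tM_{1+\al}M_{p-1+\beta}\leq(f,\mu_{t_0})+C_p\,s(t)^{p-1}.
\end{equation}
For the tail bound, take $p=2-\beta$ and $A=Ls(t)$, divide by $A^{p-1}$ and let $t\to\infty$. If the solution starts from dust, let instead $t_0\to0$ and then $A\to\infty$ in \eqref{Step}. This gives \eqref{Mq} for $q=p$. By induction it holds for $q=1+j(1-\beta)$, $j\geq1$, hence for all $q\geq1$.

In case (C), conditions \eqref{H1} and \eqref{H2} give, for every $\eta>0$,
\begin{equation}\label{KUpper}
K(x,y)\leq(1+\eta)\kappa x+C_\eta y.
\end{equation}
With $\eta=\frac16$ and \eqref{DefA}, we obtain
\[
\frac{d}{d\tau}M_3=-2M_3+3a\iint x^2yK\,d\nu_\tau d\nu_\tau\leq-\frac14M_3+C.
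\]
\end{Dem}

Thus $M_3\leq C$ on $\mcA$ in all three cases. In cases (A) and (B), the eternal solutions are exactly those which start from dust.

To follow the small particles, let $h(u)=(1-u)_+^2$ and define
\begin{align*}
m(\tau,r)&=\int x\,h(x/r)\,\nu_\tau(dx),\\
\Phi(\tau,r)&=a\iint x\Bigl[h\Bigl(\frac xr\Bigr)-h\Bigl(\frac{x+y}r\Bigr)\Bigr]K(x,y)\,\nu_\tau(dx)\nu_\tau(dy).
\end{align*}
Note that $m\leq1$, and that the mass carried by $(0,r/2]$ is at most $4m(\tau,r)$. For a positive $\mcC^1$ function $r_\tau$, equation \eqref{Resc} gives
\begin{equation}\label{Eqm}
\frac{d}{d\tau}m(\tau,r_\tau)=\Bigl(1+\frac{\dot r_\tau}{r_\tau}\Bigr)(r\partial_rm)(\tau,r_\tau)-\Phi(\tau,r_\tau).
\end{equation}
Keeping only $y\geq r$ in the definition of $\Phi$, we see that $\Phi\geq\ell m$, where
\[
\ell(\tau,r)=a\inf_{x\leq r}\int_{y\geq r}K(x,y)\,\nu_\tau(dy).
\]
Taking $r_\tau$ proportional to $e^{-\tau}$, we deduce that for $T\geq0$,
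\begin{equation}\label{Decay}
m(\tau,r)\leq m(\tau-T,re^T)\exp\Bigl(-\int_0^T\ell(\tau-u,re^u)\,du\Bigr).
\end{equation}

In case (C), the relations $M_1=M_2=1$ and $M_3\leq C$ force a fixed fraction of the mass to lie in a fixed compact interval. So $\ell(\tau,r)\geq c$ for $r$ below some constant $r_1$. With $T=\log(r_1/r)$, inequality \eqref{Decay} becomes
\begin{equation}\label{SmallC}
m(\tau,r)\leq Cr^c.
\end{equation}
This holds at all times for an eternal solution. For an arbitrary solution it holds, for each $r$, as soon as $\tau$ is large enough.

\subsection{Compactness}

\begin{prop}\label{PropCompact}
The space $\mcE$ is compact. If $\nu_\cdot$ comes from a solution on $(0,\infty)$ and $\tau_j\to\infty$, then a subsequence of the paths $\nu_{\tau_j+\cdot}$ converges locally uniformly to an eternal solution.
\end{prop}

\begin{Dem}
Consider either a sequence in $\mcE$ or a sequence of translates as in the statement. By lemma \ref{LemMoments} and \eqref{SmallC}, on each bounded time interval these paths eventually stay in a compact subset of $\mcP$ on which $M_\ga$, or $M_3$ in case (C), is bounded.

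On such a set, for $f\in\mcC_c^1$, the right hand side of \eqref{Resc} is a continuous function of $(\la,\nu)$. Indeed, $\{f\}K/(xy)$ is continuous and at most $C_f(x\wedge y)^\al$ in absolute value. This bound is constant if $\al=0$. If $\al<0$, it is uniformly integrable against $xy\,\nu(dx)\nu(dy)$, because $\ga<1+\al$. In case (C), the bound on $M_3$ makes $M_2$ and $a$ continuous.

So the paths are equicontinuous, and by Ascoli's theorem a subsequence converges to a solution of \eqref{Resc} defined on $\RR$. In case (C) the limit has $M_3\leq C$. In cases (A) and (B) its mass is tight at infinity, uniformly in $\tau$. It therefore starts from dust and is eternal.
\end{Dem}

The next estimate goes beyond the critical moment $M_\ga$.

\begin{prop}\label{PropSmall}
In case {\rm(A)}, every moment $M_p$, $p\in\RR$, is bounded on $\mcA$. In all cases there is $\ep_0>0$ such that $M_{\ga-\ep_0}$ is bounded on $\mcA$.
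\end{prop}

\begin{Dem}
Case (C) follows from \eqref{SmallC}. In case (A), half of the mass lies in a fixed compact interval, so $\ell(\tau,r)\geq cr^\al$ for small $r$. Then \eqref{Decay} gives $m(\tau,r)\leq C\exp(-cr^\al)$. Case (B) is proved in section \ref{SectionErgodic}, using only the results that precede this proposition.
\end{Dem}

\section{From eternal solutions to finitely many moments}\label{SectionMain}

Let $\mcI=(\beta,1)$ in cases (A) and (B), and $\mcI=(1,2)$ in case (C). Given exponents $p_1,\dots,p_n\in\mcI$, write $\bM(\nu)=\bigl(M_{p_1}(\nu),\dots,M_{p_n}(\nu)\bigr)$. Our main result is the following.

\begin{thm}[Finite-dimensional scaling]\label{MainThm}
Assume \eqref{H1}, condition \eqref{H2} if $\al=0$, and one of {\rm(A)}, {\rm(B)}, {\rm(C)}.
\begin{enumerate}
\item Each $\mcA^\la$ is non-empty and compact. Every solution on $(0,\infty)$ with kernel $K^\la$ satisfies $\dist(\nu_\tau,\mcA^\la)\to0$ as $\tau\to\infty$.
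\item The union $\mcA$ is compact and has finite box dimension in $(\mcP,\dist)$.
\item There is an integer $n$ such that $\bM$ is one-to-one on $\mcA$ for Lebesgue-almost every $(p_1,\dots,p_n)\in\mcI^n$. For such exponents there are continuous maps $\Psi:\RR^n\to\mcP$ and $V:\mcU\times\RR^n\to\RR^n$ such that, for every $\la$ and every solution on $(0,\infty)$ with kernel $K^\la$,
\[
\dist\bigl(\nu_\tau,\Psi(\bM(\nu_\tau))\bigr)\longrightarrow0,\qquad
\frac{d}{d\tau}\bM(\nu_\tau)-V\bigl(\la,\bM(\nu_\tau)\bigr)\longrightarrow0
\]
as $\tau\to\infty$. Both quantities vanish identically for eternal solutions.
\end{enumerate}
\end{thm}

In particular, a solution converges to a self-similar profile if and only if these $n$ rescaled moments converge. Since $\Psi$ does not depend on $\la$, the distribution can be reconstructed without knowing the parameter. In cases (A) and (B), nothing is assumed about large particles except that their total mass is finite.

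Point 1 and the compactness of $\mcA$ follow from proposition \ref{PropCompact} and the existence of a global solution. The rest of the proof has three steps.
\begin{enumerate}
\item We choose a weighted norm on the second primitive of the difference of two eternal solutions (section \ref{SectionWeight}).
\item We show that this norm decays exponentially, up to finitely many observables (section \ref{SectionSens}).
\item We deduce points 2 and 3 from the lemmas of the appendix (section \ref{SectionEnd}).
\end{enumerate}

From now on $(\la_1,\nu^1_\cdot)$ and $(\la_2,\nu^2_\cdot)$ are two elements of $\mcE$, with factors $a_1,a_2$ in \eqref{Resc}. We set
\[
\rho=\nu^1-\nu^2,\qquad\bnu=\tfrac12(\nu^1+\nu^2),\qquad K=K^{\la_1},\qquad a=a_1,
\]
and often omit $\tau$. All estimates, including the symbols $o(\cdot)$, are uniform in the two solutions and in $\tau$.

\subsection{A weighted norm on second primitives}\label{SectionWeight}

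Let $z_0=1$ and $\omega=(1,\rho)$ in case (A). Let $z_0=0$ and $\omega=0$ in the other cases. Define
\[
g_z(x)=\begin{cases}(z-x)_+&\text{if }z<z_0,\\(x-z)_+&\text{if }z\geq z_0,\end{cases}\qquad R(z)=(g_z,\rho).
\]
Since $(x,\rho)=0$, Taylor's formula at $z_0$ gives
\begin{equation}\label{Taylor}
(\varphi,\rho)=\int R(z)\,\varphi''(dz)+\omega\bigl(\varphi(1)-\varphi'(1)\bigr)
\end{equation}
when $\varphi''$ is a measure. In case (A), this is valid if $\varphi''$ has no atom at $1$ and grows at most like a power at $0$ and $\infty$; note that $R$ decays there faster than any power, by proposition \ref{PropSmall}. In cases (B) and (C), the last term is absent, and the formula is valid if $\varphi(0+)=0$ and $\int(1+z)^{-2}|\varphi''|(dz)<\infty$.

Set
\[
D(x,y,z)=\{g_z\}(x,y)=\bigl(x\wedge y\wedge z\wedge(x+y-z)\bigr)_+-z\mathbf 1_{z<z_0}.
\]
Then $\partial_xD=\mathbf 1_{x<z<x+y}$. Hence, as a measure in $x>0$,
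\begin{equation}\label{SecondDer}
\begin{gathered}
\partial_x^2(KD)=K\cdot\bigl(\mathbf 1_{y<z}\,\delta_{z-y}-\delta_z\bigr)+b(x,y,z)\,dx,\\
b=2\,\partial_xK\,\mathbf 1_{x<z<x+y}+\partial_x^2K\,D.
\end{gathered}
\end{equation}
The two parts of this formula give rise to two operators on weights:
\begin{align*}
\bJ w(x)&=-(xw)'(x)+a\int\bigl\{w(x+y)-w(x)\bigr\}K(x,y)\,\bnu(dy),\\
\bB w(x)&=a\iint w(z)\,|b(x,y,z)|\,dz\,\bnu(dy).
\end{align*}
We also need the following functions of $z$:
\begin{align*}
B_x(z)&=a\int b(x,y,z)\,\bnu(dy),\\
H(z)&=a\int\bigl(KD-\partial_x(KD)\bigr)(1,y,z)\,\bnu(dy)\quad\text{in case (A)},\qquad H=0\quad\text{otherwise},\\
F(z)&=\frac12\iint D(x,y,z)\bigl(a_1K^{\la_1}-a_2K^{\la_2}\bigr)(x,y)\,\nu^2(dx)\nu^2(dy).
\end{align*}

\begin{lem}\label{LemWeight}
There are a smooth function $v>0$, a constant $c_0>0$ and a compact interval $I\subset\RR_+^*$ with the following properties, where $\|u\|=\int v|u|\,dz$.
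\begin{enumerate}
\item $\bJ v\leq-c_0v$ everywhere, and $\bJ v+\bB v\leq-c_0v$ outside $I$.
\item The maps $x\mapsto B_x\in L^1(v\,dz)$ are uniformly bounded and equicontinuous on compact subsets of $\RR_+^*$.
\item $\|R\|+\|H\|\leq C$ and $\|F\|\leq C\bigl(|\la_1-\la_2|+|a_1-a_2|\bigr)$.
\item $|\bJ\phi|+\bB|\phi|\leq C_\phi v$ for every $\phi\in\mcC_c^1(\RR_+^*)$.
\item $\int(\bB v+\tilde v)|R|\leq C$, where $\tilde v(x)=\int v(x+y)\log(1+y/x)K(x,y)\,\bnu(dy)$.
\end{enumerate}
\end{lem}

\begin{Dem}
We first construct $v$ and prove point 1.

\smallskip

\emph{Case (A).} Put $k(x)=K_0(x,1)$. Since $K_0(x,y)\leq k(x)(y^\al+y^\beta)$, proposition \ref{PropSmall} gives
\[
\int K_0(x,y)\,y^p\,\bnu(dy)\leq C_p\,k(x)\qquad(p\in\RR).
\]
Let $w=x^{-N}$ with $N\geq4-\al$. Half of the mass of $\bnu$ lies in a fixed interval $[x_1,1/x_1]$. Moreover, $w$ is decreasing and $w(x+y)\leq w(x)/2$ for $y\geq x$. Therefore
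\[
\bJ w\leq Nx^{-N}-c_1x^{\al-N}\mathbf 1_{x\leq x_1},\qquad\bJ1=-1,
\]
with $c_1$ independent of $N$. Next, $|D|\leq z$, and $D=0$ for $z<x\wedge y\wedge1$. So
\begin{equation}\label{DA}
\int_x^{x+y}w\leq\frac{x^{1-N}}{N-1},\quad\int w|D|\,dz\leq\frac{x^{2-N}+y^{2-N}+1}{N-2},\quad\int|D|\,dz\leq xy+1.
\end{equation}
With \eqref{H1}, this yields
\begin{equation}\label{BA}
\bB w\leq k(x)\Bigl(\frac{C_2}Nx^{-N}+C_Nx^{-2}\Bigr),\qquad\bB1\leq Ck(x)\bigl(x^{-1}+x^{-2}\bigr),
\end{equation}
with $C_2$ independent of $N$. Fix $N$ so that $C_2/N\leq c_1/4$. As $\al<0$, we can then fix $L\geq1$ so that
\[
(N+1)x^{-N}\leq\frac{c_1}2x^{\al-N}\mathbf 1_{x\leq x_1}+\frac L2.
\]
The weight $v=x^{-N}+L$ satisfies $\bJ v\leq-\frac12v-\frac{c_1}2x^{\al-N}\mathbf 1_{x\leq x_1}$. By \eqref{BA}, we have $\bB v\leq\frac{c_1}2x^{\al-N}$ for small $x$. Also $\bB v\to0$ at infinity, because $\beta<1$.

\smallskip

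\emph{Case (B).} The first part of this computation is also valid in case (C). For $p>1$,
\begin{equation}\label{DB}
\begin{gathered}
\int_x^{x+y}z^{p-2}dz\leq C_p\,y\,(x\vee y)^{p-2},\\
\int z^{p-2}D\,dz=\frac{\{x^p\}}{p(p-1)}\leq C_p(x\wedge y)(x\vee y)^{p-1}.
\end{gathered}
\end{equation}
For $j=1,2$, we have $|\partial_x^jK|\leq Cx^{\ga-j}$ when $y\leq x$. When $y\geq x$, condition \eqref{H2} gives $|\partial_x^jK|\leq Cx^{-j}(x/y)^\delta y^\ga$. Hence
\begin{equation}\label{BB}
\int z^{p-2}|b|\,dz\leq C_p\,x^{p-2}y^\ga\times\begin{cases}(y/x)^{1-\ga}&\text{if }y\leq x,\\(x/y)^{\delta+1-p}&\text{if }y\geq x.\end{cases}
\end{equation}
Take $\ep=\delta/2$ and $w=x^{\ep-1}$. As $w$ is decreasing, $\bJ w\leq-\ep w$. By \eqref{BB},
\[
\bB w(x)\leq Cw(x)\int y^\ga\bigl(1\wedge(x/y)^\ep\bigr)\,\bnu(dy).
\]
So $\bB w\leq Cw$, and proposition \ref{PropSmall} shows that $\bB w=o(w)$ as $x\to0$. In case (B), inequality \eqref{BB} also gives $\bB w\leq Cx^{\ga-1}w$, which is $o(w)$ at infinity. We take $v=w$.

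\smallskip

\emph{Case (C).} We keep $w$ and add the weight $u=x^{1/2}$. We have $u(x+y)-u(x)\leq\frac{y}{2\sqrt x}\wedge\sqrt y$. Using \eqref{KUpper} with $\eta=\frac12$, and $2a\kappa\leq1$, we get
\[
\bJ u\leq-\tfrac32u+\tfrac38u+C_3=-\tfrac98u+C_3.
\]
Write $K(x,y)=xK(y/x,1)$. For $y\leq x$, condition \eqref{H2} then gives
\[
|\partial_xK|\leq\kappa+C(y/x)^\delta,\qquad|\partial_x^2K|\leq Cx^{-1}(y/x)^\delta.
\]
We use these bounds for $y\leq x$, and \eqref{BB} with $p=\frac52$ for $y>x$:
\[
\bB u\leq u\int_{y\leq x}\bigl(2a\kappa+C(y/x)^\delta\bigr)y\,\bnu(dy)+Cx^{\delta-1}\leq u+Cx^{\frac12-\delta}+Cx^{\delta-1}.
\]
Fix $L$ so that $C_3\leq\frac1{16}u+\frac\ep2Lw$, and take $v=u+Lw$. Then $\bJ v\leq-\frac{17}{16}u-\frac\ep2Lw$, while $\bB v\leq u+o(v)$ at $0$ and at infinity. Point 1 is now proved in all cases.

\smallskip

\emph{Point 2.} The map $(\la_1,x,y)\mapsto b(x,y,\cdot)\in L^1(v\,dz)$ is continuous. Let $x$ stay in a compact set. The norm of $b(x,y,\cdot)$ is then at most a sum of powers of $y$ in case (A), and at most $C(y+y^{5/2})$ otherwise. By the moment bounds, the values of $y$ outside a large compact set contribute uniformly little to $B_x$. On the remaining set we use uniform continuity.

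\emph{Point 3} follows from \eqref{H1}, \eqref{DA}, \eqref{DB} and the moment bounds. In case (C) the highest moment needed is $M_{5/2}$.

\emph{Point 4.} The function $\bJ\phi$ vanishes for large $x$. It is bounded by $C_\phi(1+x^\al)$, since $|\phi(x+y)-\phi(x)|\leq C_\phi(y\wedge1)$. In case (A), $\bB|\phi|\leq C_\phi\bB1\leq C_\phi v$ by \eqref{BA}. In the other cases, $\bB|\phi|\leq C_\phi\bB v\leq C_\phi v$.

\emph{Point 5.} In case (A), $\bB v$ and $\tilde v$ grow at most like powers, and $R$ decays faster than any power. In the other cases $\bB v\leq Cv$. To see that $\tilde v\leq Cv$, bound the logarithm by $y/x$ for $y\leq x$, and by $C(y/x)^{1-\ep}$ for $y>x$.
\end{Dem}

\subsection{A sensitivity estimate that is uniform in time}\label{SectionSens}

By lemma \ref{LemWeight}, the function
\[
S=\int B_x\,R(x)\,dx+\omega H+F
\]
is well defined in $L^1(v\,dz)$, with bounded norm. It is the source term in the equation for $R$.

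\begin{lem}\label{LemEvol}
For every $\phi\in\mcC_c^1(\RR_+^*)$,
\begin{equation}\label{Linear}
\frac{d}{d\tau}\int\phi R=\int(\bJ\phi)R+\int\phi S+\phi(1)\omega.
\end{equation}
Moreover,
\begin{equation}\label{Kato}
\frac{d}{d\tau}\|R\|\leq\int(\bJ v)|R|+\|S\|+v(1)|\omega|.
\end{equation}
\end{lem}

\begin{Dem}
Fix $z$. For each solution, $\bigl((x-ze^{-\tau})_+,\nu_\tau\bigr)=\bigl((x-z)_+,\mu_t\bigr)$, and the test function on the right is admissible in \eqref{Smo}. The same holds for $(z-x)_+$ in case (A), where all moments are bounded and the constants are admissible too. So $\tau\mapsto R_\tau(ze^{-\tau})$ is absolutely continuous, apart from a jump equal to $\omega_\tau$ when $ze^{-\tau}$ crosses $z_0$. Its derivative is $G_\tau(ze^{-\tau})$, where
\[
G(z)=a\int\bigl(K(\cdot,y)D(\cdot,y,z),\rho\bigr)\,\bnu(dy)+F(z).
\]
After the change of variable $z\mapsto ze^{-\tau}$, it follows that
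\begin{align}
\frac{d}{d\tau}\int\phi R&=-\int(z\phi)'R+\int\phi G+\phi(1)\omega,\label{Pre1}\\
\frac{d}{d\tau}\int\phi|R|&\leq-\int(z\phi)'|R|+\int\phi\,\mathrm{sgn}(R)\,G+\phi(1)|\omega|\qquad(\phi\geq0).\label{Pre2}
\end{align}
By \eqref{Taylor} and \eqref{SecondDer}, for each $y$ and almost every $z$,
\begin{align*}
\bigl(K(\cdot,y)D(\cdot,y,z),\rho\bigr)={}&\mathbf 1_{y<z}K(z-y,y)R(z-y)-K(z,y)R(z)\\
&+\int b(x,y,z)R(x)\,dx+\omega\bigl(KD-\partial_x(KD)\bigr)(1,y,z).
\end{align*}
We integrate first in $z$, for fixed $y$, since the first two terms need not be separately integrable against $\bnu$. Tested against $\phi$, they give
\[
\int\bigl\{\phi(x+y)-\phi(x)\bigr\}K(x,y)R(x)\,dx.
\]
Tested against $\phi\,\mathrm{sgn}(R)$, with $\phi\geq0$, they give at most the same integral with $|R|$ in place of $R$. Now integrate in $y$. Equation \eqref{Pre1} becomes \eqref{Linear}, and \eqref{Pre2} becomes
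\[
\frac{d}{d\tau}\int\phi|R|\leq\int(\bJ\phi)|R|+\int\phi|S|+\phi(1)|\omega|.
\]
Apply this to $\phi=\chi_jv$, where $\chi_j(x)=\chi\bigl(\frac1j\log x\bigr)$ and $\chi\in\mcC_c^1(\RR,[0,1])$ equals $1$ near $0$. We have $|\bJ(\chi_jv)-\chi_j\bJ v|\leq\frac Cj(v+\tilde v)$. Let $j\to\infty$, using points 3 and 5 of lemma \ref{LemWeight}, and Fatou's lemma for the non-positive term $\chi_j\bJ v$. This gives \eqref{Kato}.
\end{Dem}

Let $X=\{(\la,\nu)\,;\ \la\in\mcU,\ \nu\in\mcA^\la\}$. The formula
\[
\Delta\bigl((\la_1,\nu^1),(\la_2,\nu^2)\bigr)=|\la_1-\la_2|+|\omega|+\|R\|
\]
defines a bounded distance on $X$, by \eqref{Taylor} and lemma \ref{LemWeight}. Write $\Delta_\tau$ for the distance between our two solutions at time $\tau$.

\begin{thm}[Sensitivity up to finitely many observables]\label{ThmSens}
There are finitely many functions $f_0,\dots,f_l$, independent of the two solutions, such that the vector
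\[
P_\tau=\bigl(\la_1-\la_2,\,(f_0,\rho_\tau),\dots,(f_l,\rho_\tau)\bigr)
\]
satisfies, for $\tau\geq0$,
\begin{gather}
\Delta_\tau\leq e^{-c\tau}\Delta_0+C\sup_{0\leq\sigma\leq\tau}|P_\sigma|,\label{Squeeze}\\
\Delta_\tau\leq e^{C\tau}\Delta_0,\qquad|P_\tau|+|\dot P_\tau|\leq C\Delta_\tau.\label{Lip}
\end{gather}
\end{thm}

\begin{Dem}
Let $\phi_1,\dots,\phi_l$ be non-negative functions in $\mcC_c^1(\RR_+^*)$ whose sum is at most $1$, and equal to $1$ on $I$. Choose $x_i$ in the support of $\phi_i$. By point 2 of lemma \ref{LemWeight}, if the supports are small enough, then $\|B_x-B_{x_i}\|\leq\frac{c_0}4v(x)$ on the support of $\phi_i$. Therefore
\begin{equation}\label{FiniteRank}
\Bigl\|\int B_xR(x)\,dx\Bigr\|\leq\int_{I^c}(\bB v)|R|+\frac{c_0}4\|R\|+C\sum_i\Bigl|\int\phi_iR\Bigr|.
\end{equation}
We claim that the $\phi_i$ can be chosen so that, in addition,
\begin{equation}\label{BoundF}
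\|F\|\leq\frac{c_0}4\|R\|+C|\la_1-\la_2|+C\sum_i\Bigl|\int\phi_iR\Bigr|.
\end{equation}
This is clear in cases (A) and (B), where $a_1=a_2$. In case (C), formula \eqref{DefA} gives
\[
|a_1-a_2|\leq C|\la_1-\la_2|+C|(\psi,\rho)|,\qquad\psi(x)=x\int yK(x,y)\,\bnu(dy).
\]
The functions $\psi''=\int y\,(2\partial_xK+x\partial_x^2K)\,\bnu(dy)$ are equicontinuous on compact sets. They are bounded by $C(1+x^{\delta-1})$, which is $o(v)$ at $0$ and at infinity. By \eqref{Taylor} we have $(\psi,\rho)=\int\psi''R$, and this integral can be treated as in \eqref{FiniteRank}. So \eqref{BoundF} holds once $I$ has been enlarged and the partition refined.

Let $f_i=\int\phi_i(z)g_z\,dz$, so that $(f_i,\rho)=\int\phi_iR$. Let $f_0=1$ in case (A) and $f_0=0$ otherwise, so that $(f_0,\rho)=\omega$. Insert \eqref{FiniteRank} and \eqref{BoundF} in \eqref{Kato}, and use point 1 of lemma \ref{LemWeight}:
\begin{equation}\label{Key}
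\frac{d}{d\tau}\|R\|\leq-\frac{c_0}2\|R\|+C|P|.
\end{equation}
Since $\|R\|\leq\Delta\leq\|R\|+2|P|$, Gronwall's lemma gives \eqref{Squeeze}.

The bound $|P|\leq C\Delta$ is immediate. By \eqref{Linear}, \eqref{BoundF} and points 3 and 4 of lemma \ref{LemWeight}, the derivative of $\int\phi_iR$ is at most $C\Delta$ in absolute value. In case (A), equation \eqref{Resc} with $f=1$ gives
\[
\dot\omega=\omega-(\varphi,\rho)+O(|\la_1-\la_2|),\qquad\varphi=\int K(\cdot,y)\,\bnu(dy).
\]
Here $|\varphi(1)|+|\varphi'(1)|\leq C$ and $|\varphi''|\leq Cx^{-2}K_0(x,1)\leq Cv$. So $|\dot\omega|\leq C\Delta$ by \eqref{Taylor}. This proves $|\dot P|\leq C\Delta$. Together with \eqref{Key}, it gives $\dot\Delta\leq C\Delta$.
\end{Dem}

Since $\Delta$ is bounded, we may move the initial time to $-\infty$ in \eqref{Squeeze}. Any two eternal solutions thus satisfy
\[
\sup_{\tau\in\RR}\Delta_\tau\leq C\Bigl(|\la_1-\la_2|+\max_i\sup_{\tau\in\RR}\bigl|(f_i,\nu^1_\tau-\nu^2_\tau)\bigr|\Bigr).
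\]

\subsection{Dimension of $\mcA$ and closure of the moment equations}\label{SectionEnd}

We now complete the proof of theorem \ref{MainThm}. By \eqref{Lip}, an eternal solution is determined for $\tau\geq0$ by its value at $0$. So the evolution defines maps $U_\tau:X\to X$. They are onto, because eternal solutions are defined at all negative times. By theorem \ref{ThmSens} and lemma \ref{LemCover} of the appendix, $(X,\Delta)$ has finite box dimension.

\smallskip

\noindent\textbf{a) Change of distance.} Let $\Omega\subset\mathbb C$ be a bounded connected open neighbourhood of $\overline\mcI$, whose closure lies in the strip $\ga-\ep_0<\mathrm{Re}\,p<3$. We claim that, on $X$,
\begin{equation}\label{Holder}
\dist(\nu^1,\nu^2)+\sup_{p\in\Omega}\bigl|M_p(\nu^1)-M_p(\nu^2)\bigr|\leq C\Delta^c.
\end{equation}
Let $f$ be either $x^p$ with $p\in\Omega$, or $x\varphi$ with $|\varphi|\leq1$ and $\mathrm{Lip}(\varphi)\leq1$. Let $r$ be small. In the second case, first mollify $\varphi$ at scale $r$. In both cases, multiply by a smooth cut-off which equals $1$ on $[r,1/r]$ and vanishes outside $[r/2,2/r]$. Call the result $f_r$.

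The bounds on $M_{\ga-\ep_0}$ and $M_3$ give $(|f-f_r|,\nu)\leq Cr^c$ on $\mcA$. Formula \eqref{Taylor} gives $|(f_r,\rho)|\leq Cr^{-C}\Delta$. Optimizing in $r$ proves \eqref{Holder}. A H\"older image of a set of finite box dimension has finite box dimension, so point 2 follows.

\smallskip

\noindent\textbf{b) Choice of the moments.} Let $\mathcal G$ be the set of holomorphic functions $p\mapsto M_p(\nu^1)-M_p(\nu^2)$ on $\Omega$, with $\nu^1,\nu^2\in\mcA$. By \eqref{Holder}, it is a H\"older image of $X\times X$ for the supremum norm. Let $n$ exceed its box dimension. A measure is determined by its Mellin transform, so such a function vanishes identically only if $\nu^1=\nu^2$. By lemma \ref{LemSample}, the map $\bM$ is one-to-one on $\mcA$ for almost every $(p_1,\dots,p_n)\in\mcI^n$.

\smallskip

\noindent\textbf{c) Closure.} Let $\mcP_0$ be the closed subset of $\mcP$ defined by $M_\ga\leq C$ in cases (A) and (B), and by $M_2=1$, $M_3\leq C$ in case (C). For $C$ large enough it contains $\mcA$, and it contains every rescaled solution from some time on. For $p\in\mcI$, consider
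\[
W_p(\la,\nu)=(1-p)M_p(\nu)+\frac a2\iint\{x^p\}K^\la\,d\nu\,d\nu.
\]
In cases (A) and (B), the integrand is bounded in absolute value by $C(x\wedge y)^{p+\al-\eta}(x\vee y)^{\beta+\eta}$. Both exponents lie in $(\ga,1)$ if $\eta>0$ is small. In case (C), it is bounded by $C(x\wedge y)(x\vee y)^p$, with $p<2$. By uniform integrability, $M_p$ and $W_p$ are continuous on $\mcU\times\mcP_0$. By \eqref{TruncUp}, \eqref{TruncDown} and dominated convergence, every solution satisfies $\frac{d}{d\tau}M_p(\nu_\tau)=W_p(\la,\nu_\tau)$.

The map $\bM$ is continuous and one-to-one on the compact set $\mcA$, so its inverse is continuous. The set $\mcP$ is convex and $\dist$ comes from a norm. By Dugundji's extension theorem, the inverse extends to a continuous map $\Psi:\RR^n\to\mcP$. By Tietze's theorem, there is a continuous $V$ such that
\[
V\bigl(\la,\bM(\nu)\bigr)=\bigl(W_{p_i}(\la,\nu)\bigr)_{i\leq n}\qquad\text{on }\mcU\times\mcA.
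\]
The two errors in point 3 are now continuous functions of $\nu_\tau\in\mcP_0$ which vanish on $\mcA$. By point 1, they tend to $0$. Theorem \ref{MainThm} is proved.

\section{Comments}\label{SectionComments}

\subsection{Related works}

Menon and Pego \cite{MP1} found all the domains of attraction for the kernels $2$, $x+y$ and $xy$. In \cite{MP2} they described, for these kernels, the set of all scaling limits in terms of eternal solutions, and we have borrowed that point of view. Their attractor is infinite-dimensional because arbitrary tails and arbitrary units of mass are allowed. Ca\~nizo and Throm \cite{CT} proved the scaling hypothesis for small bounded perturbations of the constant kernel, starting from the spectral gap of \cite{CMM}. Where these results apply they say more than theorem \ref{MainThm}, since they identify a single limit. They rest on explicit information about a solvable kernel, which the present proof does not use.

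For other kernels, the literature is mostly about self-similar profiles. Their existence was proved in \cite{FL1,EMR}, and solutions starting from dust were studied in \cite{EM}. Lemma \ref{LemMoments} uses the moment method of these articles. Uniqueness of the profile is known for perturbations of the constant kernel, see \cite{Thr} and the references there, and for inverse power kernels \cite{Lau}. In degree one, profiles with algebraic tails were constructed in \cite{BNV}. The closest ancestor of point 3 is the partial uniqueness theorem of Ca\~nizo and Mischler \cite{CM}. For $K=x^\al y^\beta+x^\beta y^\al$ with $\al\leq0$, they show that a profile is determined by two moments, together with its behaviour at $0$ when $\al<0$. We know of no earlier finite-dimensionality result for the dynamics of a general kernel.

Several tools come from elsewhere. The linearized equation, and its splitting into a jump generator and a remainder, are used in \cite{Bai}, following Kolokoltsov. Weighted norms of primitives appear in \cite{FL2,CMM}. That such norms contract under rescaling is the principle of Zolotarev's ideal metrics. Estimate \eqref{Squeeze} is of the type introduced for the Navier--Stokes equations by Foias and Prodi \cite{FP} and Ladyzhenskaya \cite{Lad}. The new ingredients are lemma \ref{LemWeight}, which makes such an estimate available for coagulation, and case (B) of proposition \ref{PropSmall}.

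Theorem \ref{MainThm} has limitations. We give no numerical bound on the dimension or on $n$, and the maps $\Psi$ and $V$ are not explicit. The convergence is weak and comes without a rate. Kernels with $\al>0$ are not covered. Some interaction between unequal masses is certainly needed: for the diagonal kernel, the mass on each progression $\{2^jx\}_{j\in\mathbb Z}$ is conserved, so infinitely many parameters survive \cite{LNV}.

\subsection{Small masses for kernels of class II}\label{SectionErgodic}

We prove here proposition \ref{PropSmall} in case (B). A very small particle is absorbed by the larger ones at a rate close to
\[
\theta(\tau)=\kappa M_\ga(\nu_\tau).
\]
In view of \eqref{Decay}, we must show that $\theta$ is on average strictly greater than $1-\ga$. For a profile whose density behaves like $x^{-\zeta}$ near $0$, this is the inequality $\zeta<1+\ga$. It was predicted in \cite{vDE} and proved for sum kernels in \cite{FL3,EM}. We need it for all eternal solutions, uniformly.

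The idea is that a solution leaves behind a trail of small particles. If the absorption were too weak, this trail would make $M_\ga$ infinite. We may assume $\delta\leq1-\ga$. Set
\[
q(\tau,r)=\int y^\ga\Bigl(\frac yr\wedge\frac ry\Bigr)^\delta\nu_\tau(dy).
\]
This function is continuous. Since $M_\ga\leq C$, it satisfies
\begin{equation}\label{Propq}
q\leq C,\qquad\int_0^\infty q(\tau,r)\frac{dr}r\leq C,\qquad m\leq r^{1-\ga}q,
\end{equation}
and $q(\tau,r')\leq2q(\tau,r)$ for $r\leq r'\leq2r$.

\smallskip

\noindent\textbf{\emph{1) A lower bound for $m$.}} Only $x\leq r$ contributes to $\Phi(\tau,r)$. For $y\geq r$, the bracket in $\Phi$ equals $h(x/r)$, and $K\leq\kappa y^\ga+Cy^\ga(r/y)^\delta$ by \eqref{H2}. For $y<r$, the bracket is at most $|h'(x/r)|\,y/r$ by convexity, and $Ky/r\leq Cy^\ga(y/r)^\delta$ whatever the sign of $\ga$. Since $|h'(u)|=2h(u)+u|h'(u)|$, we obtain
\[
\Phi\leq(\theta+C_1q)\,m+C_1q\,r\partial_rm.
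\]
By \eqref{Eqm}, it follows that
\begin{equation}\label{Lower}
1+\frac{\dot r_\tau}{r_\tau}\geq C_1q(\tau,r_\tau)\quad\Longrightarrow\quad
\frac{d}{d\tau}m(\tau,r_\tau)\geq-\bigl(\theta+C_1q(\tau,r_\tau)\bigr)m(\tau,r_\tau).
\end{equation}

\noindent\textbf{\emph{2) For an eternal solution, $m$ never vanishes.}} Let $x_*(t)$ be the infimum of the support of $\mu_t$. By \eqref{Decay}, it is non-decreasing. Fix $t_1<t$. If $x_*(t_1)=0$, apply \eqref{Lower} with $r_\tau=r_0e^{C\tau}$ and $r_0$ arbitrarily small; this gives $x_*(t)=0$.

If $x_*(t_1)>0$, all the later measures are carried by $[x_*(t_1),\infty)$. The loss rate $\int K(x,y)\mu(dy)$ is then bounded on $[t_1,t]$, locally uniformly in $x$. For $0\leq f\in\mcC^1_c$, equation \eqref{Smo} therefore shows that $(f,\mu_{t_1})>0$ implies $(f,\mu_t)>0$. So again $x_*(t)=x_*(t_1)$.

Thus $x_*$ is constant. It is zero, because the solution starts from dust.

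\smallskip

\noindent\textbf{\emph{3) Stationary solutions in law.}} Time translation is a continuous flow on the compact space $\mcE$. Let $\mathbb P$ be an invariant probability. We claim that
\begin{equation}\label{Strict}
\mathbb E\,\theta(0)>1-\ga.
\end{equation}
For $r_0>0$, put $Q(\tau)=2C_1\int_0^\tau q(\sigma,r_0e^{-\sigma})\,d\sigma$. By stationarity, \eqref{Propq} and dominated convergence,
\[
\mathbb E\,Q(\infty)=2C_1\,\mathbb E\int_0^{r_0}q(0,r)\frac{dr}r\longrightarrow0\qquad(r_0\to0).
\]
On the event $\{Q(\infty)\leq\log2\}$, the function $r_\tau=r_0e^{-\tau+Q(\tau)}$ lies between $r_0e^{-\tau}$ and $2r_0e^{-\tau}$. It therefore satisfies the condition in \eqref{Lower}, and
\[
\frac12\,m(0,r_0)\,e^{-\int_0^\tau\theta}\leq m(\tau,r_\tau)\leq2\bigl(2r_0e^{-\tau}\bigr)^{1-\ga}q(\tau,r_0e^{-\tau}).
\]
Define
\[
Z(\tau)=\int_\tau^\infty\exp\Bigl(\int_\tau^\sigma(1-\ga-\theta)\Bigr)d\sigma.
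\]
Since $m(0,r_0)>0$ by step 2, the preceding inequality shows that $Z(0)$ is finite on this event. Letting $r_0\to0$, we find that $Z(0)$ is almost surely finite.

As $\theta$ is bounded, $Z(\tau)$ is then finite for all $\tau$, and $Z\geq c$. Moreover
\[
\frac{d}{d\tau}\log Z=\theta-(1-\ga)-\frac1Z.
\]
The right hand side is bounded. So the variables $\frac1T\bigl(\log Z(T)-\log Z(0)\bigr)$ are uniformly bounded. By stationarity they tend to $0$ in probability, and their expectation does not depend on $T$. That expectation is therefore zero. This means $\mathbb E\,\theta(0)=1-\ga+\mathbb E\,[1/Z(0)]$, which proves \eqref{Strict}. This last argument is a variant of a lemma of Kesten \cite{Kes}.

\smallskip

\noindent\textbf{\emph{4) Uniformity.}} Let $\theta_j(\tau)=\kappa\,(\chi_jx^\ga,\nu_\tau)$, where the $\chi_j\geq0$ are continuous, compactly supported in $\RR_+^*$ and increase to $1$. Each $\theta_j(0)$ is continuous on $\mcE$. The sets
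\[
\bigl\{\mathbb P\,;\ \mathbb E\,\theta_j(0)>1-\ga+1/j\bigr\}
\]
are open and increase with $j$. By \eqref{Strict}, they cover the compact set of invariant probabilities. So one of them contains it, and we fix the corresponding $j$.

There is $T_0$ such that $\frac1{T_0}\int_0^{T_0}\theta_j>1-\ga+1/j$ on the whole of $\mcE$. Otherwise, a limit of occupation measures over longer and longer intervals would be an invariant probability with $\mathbb E\,\theta_j(0)\leq1-\ga+1/j$. It follows that the integral of $\theta_j$ over any interval of length $T$ is at least $(1-\ga+1/j)T-C$.

By \eqref{H2}, there is $r_1$ such that $\ell(\tau,r)\geq\theta_j(\tau)-\frac1{2j}$ for $r\leq r_1$. Inequality \eqref{Decay} with $T=\log(r_1/r)$ now gives
\[
m(\tau,r)\leq Cr^{1-\ga+\frac1{2j}}.
\]
Summing over dyadic values of $r$, we see that $M_{\ga-\ep_0}$ is bounded on $\mcA$ for every $\ep_0<\frac1{2j}$. \hfill$\rhd$

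\section{Appendix on sets of finite dimension}

The two lemmas below are variants of known results, and we include their short proofs. The first is the covering argument of Ladyzhenskaya \cite{Lad}, applied to pieces of trajectories as in \cite{MaP}.

\begin{lem}\label{LemCover}
Let $(X,\Delta)$ be a bounded metric space, let $U_\tau:X\to X$ be onto for each $\tau\geq0$, and let $\Pi$ map $X$ to a Euclidean space. For $\xi,\xi'\in X$, set $\Delta_\tau=\Delta(U_\tau\xi,U_\tau\xi')$ and $P_\tau=\Pi(U_\tau\xi)-\Pi(U_\tau\xi')$. Suppose that $U_0$ is the identity and that \eqref{Squeeze} and \eqref{Lip} hold, with constants independent of $\xi,\xi'$. Then $X$ has finite box dimension.
\end{lem}

\begin{Dem}
Let $c,C$ be the constants in \eqref{Squeeze}, and fix $T$ with $e^{-cT}\leq\frac14$. Let $Y\subset X$ have diameter at most $r$, and pick $\xi_0\in Y$. By \eqref{Lip}, the functions
\[
\tau\in[0,T]\longmapsto r^{-1}\bigl(\Pi(U_\tau\xi)-\Pi(U_\tau\xi_0)\bigr),\qquad\xi\in Y,
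\]
are bounded and Lipschitz, with constants independent of $Y$ and $r$. By Ascoli's theorem, they can be sorted into $N_0$ classes of diameter at most $\frac1{4C}$ in the supremum norm, where $N_0$ is also independent of $Y$ and $r$. By \eqref{Squeeze}, the set $U_TY$ is then a union of $N_0$ sets of diameter at most $r/2$.

Since $U_TX=X$, induction shows that $X$ is a union of $N_0^j$ sets of diameter at most $2^{-j}\,\mathrm{diam}\,X$. Its box dimension is at most $\log_2N_0$.
\end{Dem}

The second lemma follows an idea of Friz and Robinson \cite{FR} and of Sontag \cite{Son}.

\begin{lem}\label{LemSample}
Let $\Omega\subset\mathbb C$ be a connected open set containing a real interval $\mcI$. Let $\mathcal G$ be a set of bounded holomorphic functions on $\Omega$, of box dimension less than $n$ for the supremum norm. Then for almost every $(p_1,\dots,p_n)\in\mcI^n$, no non-zero element of $\mathcal G$ vanishes at all the $p_i$.
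\end{lem}

\begin{Dem}
Suppose that $g\neq0$ vanishes at $p_1,\dots,p_n$. Then there are integers $j_i\geq0$ such that $p_i$ is a simple zero of $g^{(j_i)}$. Fix $(j_1,\dots,j_n)$, and let $\Gamma\subset\mathcal G\times\mcI^n$ be the set of pairs $(g,p)$ with the latter property.

By Cauchy's estimates and the implicit function theorem, a simple zero of $g^{(j_i)}$ is locally unique and is a locally Lipschitz function of $g$. So, near each of its points, $\Gamma$ is the graph of a Lipschitz map defined on a subset of $\mathcal G$. As $\Gamma$ is separable, countably many such graphs cover it. Its projection on $\mcI^n$ therefore has Hausdorff dimension less than $n$, and so has Lebesgue measure zero. We conclude by taking the union over $(j_1,\dots,j_n)$.
\end{Dem}

\begin{thebibliography}{99}

\bibitem{Bai} I.F. Bailleul, \emph{Sensitivity for Smoluchowski equation}, arXiv preprint, September 2008.

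\bibitem{BNV} M. Bonacini, B. Niethammer, J.J.L. Vel\'azquez, \emph{Self-similar solutions to coagulation equations with time-dependent tails: the case of homogeneity one}, Arch. Ration. Mech. Anal. 233 (2019).

\bibitem{CM} J.A. Ca\~nizo, S. Mischler, \emph{Regularity, local behavior and partial uniqueness for self-similar profiles of Smoluchowski's coagulation equation}, Rev. Mat. Iberoam. 27 (2011); arXiv:0803.1462.

\bibitem{CMM} J.A. Ca\~nizo, S. Mischler, C. Mouhot, \emph{Rate of convergence to self-similarity for Smoluchowski's coagulation equation with constant coefficients}, SIAM J. Math. Anal. 41 (2010).

\bibitem{CT} J.A. Ca\~nizo, S. Throm, \emph{The scaling hypothesis for Smoluchowski's coagulation equation with bounded perturbations of the constant kernel}, J. Differential Equations 270 (2021); arXiv:1910.08015.

\bibitem{vDE} P.G.J. van Dongen, M.H. Ernst, \emph{Scaling solutions of Smoluchowski's coagulation equation}, J. Stat. Phys. 50 (1988).

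\bibitem{EM} M. Escobedo, S. Mischler, \emph{Dust and self-similarity for the Smoluchowski coagulation equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).

\bibitem{EMR} M. Escobedo, S. Mischler, M. Rodriguez Ricard, \emph{On self-similarity and stationary problem for fragmentation and coagulation models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005).

\bibitem{FP} C. Foias, G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova 39 (1967).

\bibitem{FL1} N. Fournier, Ph. Lauren\c cot, \emph{Existence of self-similar solutions to Smoluchowski's coagulation equation}, Comm. Math. Phys. 256 (2005).

\bibitem{FL2} N. Fournier, Ph. Lauren\c cot, \emph{Well-posedness of Smoluchowski's coagulation equation for a class of homogeneous kernels}, J. Funct. Anal. 233 (2006).

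\bibitem{FL3} N. Fournier, Ph. Lauren\c cot, \emph{Local properties of self-similar solutions to Smoluchowski's coagulation equation with sum kernels}, Proc. Roy. Soc. Edinburgh Sect. A 136 (2006).

\bibitem{Fre} M. Frenklach, \emph{Method of moments with interpolative closure}, Chem. Eng. Sci. 57 (2002).

\bibitem{FR} P.K. Friz, J.C. Robinson, \emph{Parametrising the attractor of the two-dimensional Navier--Stokes equations with a finite number of nodal values}, Phys. D 148 (2001).

\bibitem{Kes} H. Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. 49 (1975).

\bibitem{Lad} O.A. Ladyzhenskaya, \emph{On the finite dimensionality of bounded invariant sets for the Navier--Stokes system and other dissipative systems}, Zap. Nauchn. Sem. LOMI 115 (1982).

\bibitem{Lau} Ph. Lauren\c cot, \emph{Uniqueness of mass-conserving self-similar solutions to Smoluchowski's coagulation equation with inverse power law kernels}, J. Stat. Phys. 171 (2018); arXiv:1801.08308.

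\bibitem{LNV} Ph. Lauren\c cot, B. Niethammer, J.J.L. Vel\'azquez, \emph{Oscillatory dynamics in Smoluchowski's coagulation equation with diagonal kernel}, Kinet. Relat. Models 11 (2018); arXiv:1603.02929.

\bibitem{MaP} J. M\'alek, D. Pra\v z\'ak, \emph{Large time behavior via the method of $\ell$-trajectories}, J. Differential Equations 181 (2002).

\bibitem{McG} R. McGraw, \emph{Description of aerosol dynamics by the quadrature method of moments}, Aerosol Sci. Technol. 27 (1997).

\bibitem{MP1} G. Menon, R.L. Pego, \emph{Approach to self-similarity in Smoluchowski's coagulation equations}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{MP2} G. Menon, R.L. Pego, \emph{The scaling attractor and ultimate dynamics for Smoluchowski's coagulation equations}, J. Nonlinear Sci. 18 (2008).

\bibitem{Son} E.D. Sontag, \emph{For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification}, J. Nonlinear Sci. 12 (2002).

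\bibitem{Thr} S. Throm, \emph{Stability and uniqueness of self-similar profiles in $L^1$ spaces for perturbations of the constant kernel in Smoluchowski's coagulation equation}, arXiv:1902.10000.

\bibitem{Whi} W.H. White, \emph{A global existence theorem for Smoluchowski's coagulation equations}, Proc. Amer. Math. Soc. 80 (1980).

\end{thebibliography}

\end{document}
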